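\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\Vh}{\widehat V}

\title{Marginal False Discoveries of the Lasso:\\ Inference under Arbitrary Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Lasso fit in which some features are unrelated to the response and to the remaining features. How many of them are selected? The marginal false discovery rate method answers with a formula derived for uncorrelated features. Simulations indicate that correlation makes the formula conservative, but to our knowledge this has not been proved. We prove it for Gaussian features with any correlation matrix. First, when the response is pure Gaussian noise, we show that orthogonal designs maximize the expected size of the Lasso model, exactly and in every dimension. Second, for an arbitrary signal and any differentiable convex loss, we show that with high probability the number of chance selections is at most $\Vh+O(\Vh^{1/2}\log(np)+\log^2(np))$, where $\Vh$ is the estimate. No sparsity, eigenvalue condition or model for the response is needed, and independent features attain the leading term. The second result rests on a face-by-face comparison between random-design and fixed-design problems which loses only a polynomial factor.

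\smallskip
\noindent\textbf{Keywords.} Degrees of freedom, Gaussian design, Kac--Rice formula, Lasso, Marginal false discovery rate
\end{abstract}

\section{Introduction}

\subsection{Problem Statement}
We observe responses on $n$ subjects and two blocks of features, $W$ and $X$. The analyst need not know which features belong to which block. The responses and $W$ are arbitrary. The columns $X_1,\dots,X_p$ of $X\in\R^{n\times p}$ are the \emph{noise features}: $X$ is independent of the responses and of $W$, and
\begin{equation}\label{design}
\text{the rows of $X$ are i.i.d.\ }N(0,\Sigma),\qquad \Sigma_{jj}\le1\text{ for all }j.
\end{equation}
The matrix $\Sigma$ is unknown and may be singular. For a fixed $\lambda>0$ we solve
\begin{equation}\label{lasso}
\min_{\alpha,\beta}\ \ell(W\alpha+X\beta)+\pen(\alpha)+\lambda\|\beta\|_1 .
\end{equation}
The loss $\ell:\R^n\to\R$ depends on the responses and is convex, differentiable and bounded below. The penalty $\pen$ is finite, convex and nonnegative. We assume that the minimum in
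\begin{equation}\label{profile}
L(\eta)=\min_\alpha\{\ell(W\alpha+\eta)+\pen(\alpha)\}
\end{equation}
is attained for every $\eta\in\R^n$. This is automatic for the usual choice $\pen(\alpha)=\lambda\|\alpha\|_1$, so the linear \citep{T96}, logistic, Poisson and Cox Lasso are all covered.

Let $V$ be the number of nonzero entries of the fitted $\hat\beta$, taking the smallest such number if the solution is not unique. Let $r=-\nabla\ell(W\hat\alpha+X\hat\beta)$ be the generalized residual, which is the same for all solutions. With $\bar\Phi$ the standard normal upper tail, put
\begin{equation}\label{vhat}
\Vh=2p\,\bar\Phi\big(\lambda/\|r\|\big),
\end{equation}
and $\Vh=0$ if $r=0$. Throughout, $\|\cdot\|$ is the Euclidean or operator norm. The question is whether $\Vh$ is a valid upper estimate of $V$ \emph{whatever $\Sigma$ may be}. In practice $p$ is replaced by the total number of penalized features, which can only increase \eqref{vhat}.

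\subsection{Motivation}
A feature enters the model when its inner product with the residual of the fit that omits it exceeds $\lambda$ in absolute value. If $\Sigma=I$, that inner product is conditionally Gaussian, and this leads to \eqref{vhat}. \citet{B19} proposed the estimate for the linear model, and its ratio to the model size is his estimate of the \emph{marginal false discovery rate}. It requires neither resampling nor an estimate of $\Sigma$.

Real features are correlated, and then the derivation breaks down. The residual that omits $X_j$ still depends on $X_j$ through its neighbors. One may hope that correlated features compete, so that fewer of them are selected. But they can also help each other: a feature whose marginal correlation with the response is below the threshold may enter because another feature has entered. For the Lasso with nonnegative coefficients this second effect can win, as we show in Section~\ref{fixed}. An argument is therefore needed.

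\subsection{Main Result}

\begin{theorem}\label{main}
Let $\delta\in(0,1)$, $Q=4np/\delta$ and $\Lambda=\log(ep)\log Q$.

(a) For every $\Sigma$ as in \eqref{design}, with probability at least $1-\delta$,
\begin{equation}\label{upper}
V\le \Vh+70\sqrt{\Vh\Lambda}+1300\,\Lambda .
\end{equation}

(b) If $\Sigma=I$, then with probability at least $1-\delta$,
\begin{equation}\label{twosided}
|V-\Vh|\le5\sqrt{\Vh\log Q}+18\log Q .
\end{equation}
Both statements hold conditionally on the responses and $W$.
\end{theorem}

Thus independent features are least favorable, up to terms that are negligible once $\Vh\gg\log^2(np/\delta)$. The theorem holds for all $n$ and $p$, and its error terms do not involve $\Sigma$, the loss or the signal. The numerical constants are not optimized. For a pure noise response, Theorem~\ref{null} below bounds the expected count with no error term at all.

\subsection{Related Work}
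The closest work is that of \citet{B19} and its extension to likelihood-based models by \citet{MB19}. They justify estimates of the form \eqref{vhat} asymptotically when the noise features are uncorrelated, and they report from simulations that correlation makes the estimates conservative. Their versions scale by a model-based variance, whereas we use the observed $\|r\|^2$. In the linear model, the usual degrees-of-freedom correction only enlarges \eqref{vhat}.

For a pure noise response, the inequality of \citet{S67} shows that an orthogonal design maximizes the probability of selecting \emph{anything}. It does not bound the number selected. The mean of that number is the degrees of freedom of the Lasso \citep{ZHT07,TT12}, and \citet{BZ21} bound its variance in terms of its mean for any design. Our tail bound is an exponential counterpart of their variance bound. It also uses the scaling of normal cones that underlies Steiner formulas \citep{MT14}.

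When $n$ and $p$ are proportional and all features are independent, the number of false selections is known precisely \citep{BM12,SBC17}. \citet{CMW23} treat correlated Gaussian designs by relating the linear Lasso to a fixed-design problem, using Gordon's inequality \citep{G85,TOH15}. Their results require the eigenvalues of the covariance to be bounded above and below. We use the same kind of fixed-design problem, but we compare the probabilities of individual faces, which removes any dependence on conditioning. The computation is of Kac--Rice type \citep{AW09}, a method applied to empirical risk landscapes by \citet{MBB20}. We control the resulting determinant by an injective shift of Gaussian space, in the spirit of \citet{UZ00}.

Stability selection \citep{MB10} and model-X knockoffs \citep{CFJL18} also control false selections. Both modify the selection procedure. The first assumes exchangeability among the noise features. The second addresses the more demanding conditional notion of a null feature and needs the law of the features.

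\section{Constructing an Upper Confidence Bound for $V$}
We begin with a fixed design and a pure noise response, where the reason for the result is easiest to see. We then reduce the general problem to this one.

Both steps use the following notation. Let $K\subset\R^d$ be a polyhedron containing the unit ball. For a nonempty face $F$, including $F=K$, let $N_F$ be the set of $\theta$ for which $F$ is exactly the set of maximizers of $\ip{\theta}{\cdot}$ on $K$. This is a cone, open in its linear span $E_F$. Put $k_F=\dim E_F$. There is a vector $a_F\in E_F$ with $F\subset a_F+E_F^\perp$. If $P_t$ is the projection onto $tK$, then $g\in tF+N_F$ if and only if $g-P_tg\in N_F$, so the sets $tF+N_F$ partition $\R^d$. We write $k_t(g)=k_F$ for $g\in tF+N_F$.

\subsection{Fixed Design and Pure Noise}\label{fixed}
Let $v_1,\dots,v_p\in\R^d$ have norm at most one, and let
\begin{equation}\label{K}
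K=\{z:\ |\ip{v_j}{z}|\le1\text{ for all }j\}.
\end{equation}
The Lasso $\min_b\frac12\|g-\sum_jb_jv_j\|^2+t\|b\|_1$ has residual $P_tg$, and every solution is supported on
\[
S_t(g)=\{j:\ |\ip{v_j}{P_tg}|=t\}
\]
\citep{TT12}. The closure of $N_F$ is generated by the vectors $\pm v_j$ whose constraints are tight on $F$. Hence $k_t(g)\le|S_t(g)|$.

\begin{theorem}\label{null}
Let $g\sim N(0,I_d)$, $t>0$ and $\mu(t)=2p\bar\Phi(t)$.

(a) For every $j$, $\P\{j\in S_t(g)\}\le2\bar\Phi(t)$. Consequently $\E k_t(g)\le\E|S_t(g)|\le\mu(t)$, with equality when the $v_j$ are orthonormal.

(b) With $\kappa=\log(ep)$, for every $x\ge1$,
\[
\P\Big\{k_t(g)\ge\mu(t)+20\sqrt{\kappa\mu(t)x}+101\kappa x\Big\}\le e^{-x}.
\]
\end{theorem}

\begin{proof}
Since $K$ is convex and symmetric, $f(g)=\ip{v_j}{P_tg}$ is $1$-Lipschitz and odd. Oddness gives $\P\{f\le0\}\ge1/2$. By the Gaussian isoperimetric inequality \citep{Bo75,ST78}, the $u$-neighborhood of a set of measure at least $1/2$ has measure at least $1-\bar\Phi(u)$. So $\P\{f>u\}\le\bar\Phi(u)$ for $u>0$. Letting $u\uparrow t$ and using symmetry proves (a). Part (b) is proved in Appendix~\ref{apptail}.
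\end{proof}

\noindent\textbf{Remark.} Symmetry is essential. Constrain the coefficients to be nonnegative, and take two unit vectors at an angle $\omega\in(\pi/2,\pi)$. As $t\downarrow0$, both are selected with probability tending to $\omega/(2\pi)$, and exactly one with probability tending to $1/2$. The expected count tends to $1/2+\omega/\pi$, which exceeds the orthogonal value $1$.

\subsection{Random Design and Arbitrary Signal}

\subsubsection{Theory}\label{theory}
Condition on the responses and $W$. The function $L$ in \eqref{profile} is then deterministic, finite, convex and bounded below. If $\alpha$ attains the minimum at $\eta$, then $\ell(W\alpha+\cdot)+\pen(\alpha)$ touches $L$ from above at $\eta$. Hence $L$ is differentiable, with $\nabla L(\eta)=\nabla\ell(W\alpha+\eta)$. Problem \eqref{lasso} becomes
\begin{equation}\label{reduced}
\min_\beta\ L(X\beta)+\lambda\|\beta\|_1,\qquad r=-\nabla L(X\hat\beta).
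\end{equation}
Between the fits of two solutions $L$ is affine, so its gradient is constant there. This shows that $r$ is unique.

Let $v_1,\dots,v_p$ be the columns of $\Sigma^{1/2}$, and define $K$ by \eqref{K} with $d=p$. Write $X=G\Sigma^{1/2}$, where $G$ has i.i.d.\ $N(0,1)$ entries, and put $\hat\theta=\sum_j\hat\beta_jv_j$. The optimality conditions say that $G^\top r\in\lambda K$ and that $G^\top r$ maximizes $\ip{\hat\theta}{\cdot}$ on $\lambda K$. So for some face $F$,
\begin{equation}\label{kkt}
\hat\theta\in N_F,\qquad r=-\nabla L(G\hat\theta),\qquad G^\top r\in\lambda F .
\end{equation}
By Carath\'eodory's theorem, $\hat\theta$ is a nonnegative combination of at most $k_F$ of the vectors $\pm v_j$ that are tight on $F$. These coefficients give the same fit and satisfy the optimality conditions. Therefore
\begin{equation}\label{car}
V\le k_F .
\end{equation}

Theorem~\ref{null} does not apply directly, because $r$ depends on all of $G$. The next result says that it is nearly harmless to treat $r$ as fixed. At a given value of $\lambda/\|r\|$, no face is much more likely than it is in the fixed-design problem with that threshold.

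\begin{theorem}\label{transfer}
Let $L:\R^n\to\R$ be twice continuously differentiable and strongly convex. Let $G\in\R^{n\times d}$ have i.i.d.\ $N(0,1)$ entries, and let $K\subset\R^d$ be any polyhedron containing the unit ball. Fix $\lambda>0$, $B\ge\sqrt d$ and $0<t\le B$. For a nonempty face $F$, let $\mathcal A_F(t)$ be the event that $\|G\|<B$ and that \eqref{kkt} has a solution with
\[
t<\lambda/\|r\|\le(1+1/d)\,t .
\]
Then, for $g\sim N(0,I_d)$,
\[
\P\{\mathcal A_F(t)\}\le\frac{112\,B^6}{t^2}\ \P\{g\in tF+N_F\}.
\]
\end{theorem}

We prove this in Appendix~\ref{apptransfer}. The factor does not depend on $F$, so the bound can be summed over exponentially many faces at no further cost.

\subsubsection{Coverage}\label{coverage}
We now prove Theorem~\ref{main}(a) when $L$ is as in Theorem~\ref{transfer}. Appendix~\ref{appsmooth} removes this restriction, here and in Section~\ref{tight}. Note that $Q\ge4$, and set
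\[
B=\sqrt Q,\qquad x=12\log Q,\qquad t_i=Q^{-1}(1+1/p)^i,\qquad \hat t=\lambda/\|r\|\in(0,\infty].
\]
Markov's inequality for the squared Frobenius norm gives $\P\{\|G\|\ge B\}\le np/Q=\delta/4$. The number of indices $i\ge0$ with $t_i\le B$ is at most $1+3p\log Q\le Q^2$. For such $i$, call $(i,F)$ \emph{bad} if
\[
k_F\ge\mu(t_i)+20\sqrt{\kappa\mu(t_i)x}+101\kappa x .
\]
By Theorems~\ref{null}(b) and \ref{transfer},
\begin{equation}\label{union}
\sum_{(i,F)\text{ bad}}\P\{\mathcal A_F(t_i)\}\le Q^2\cdot112\,Q^5\cdot Q^{-12}\le\frac1{2Q}\le\frac\delta8 .
\end{equation}
Suppose that $\|G\|<B$ and that no bad event occurs. There are three cases.

If $\hat t\le t_0$, then $\Vh\ge p(1-t_0)\ge p-1$, so $V\le\Vh+1$. If $\hat t>B$, then $\|G^\top r\|<\lambda$, no constraint is tight, and $V=0$. Otherwise $t_i<\hat t\le t_{i+1}$ for some $i$ with $t_i\le B$. The face in \eqref{kkt} then makes $\mathcal A_F(t_i)$ occur, so $(i,F)$ is not bad. With $\phi$ the standard normal density,
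\begin{equation}\label{grid}
0\le\mu(t_i)-\Vh\le2p\,\phi(t_i)\,t_i/p\le1 .
\end{equation}
Since $\kappa x=12\Lambda$ and $\Lambda\ge1$, inequality \eqref{car} gives
\[
V\le\Vh+1+20\sqrt{12\Lambda(\Vh+1)}+1212\,\Lambda\le\Vh+70\sqrt{\Vh\Lambda}+1300\,\Lambda .
\]

\subsubsection{Tightness}\label{tight}
For Theorem~\ref{main}(b), let $\Sigma=I$ and take a sparsest solution. Then $K$ is a cube, the face in \eqref{kkt} has $k_F=V$, and $k_t(g)$ is binomial with mean $\mu(t)$. Now call $(i,F)$ bad if $|k_F-\mu(t_i)|\ge\sqrt{2\mu(t_i)x}+x$. Bernstein's inequality bounds the corresponding fixed-design probability by $2e^{-x}$, so the sum in \eqref{union} is at most $\delta/4$. Suppose again that $\|G\|<B$ and that no bad event occurs.

If $t_0<\hat t\le B$, then \eqref{grid} gives $|V-\Vh|\le1+\{2(\Vh+1)x\}^{1/2}+x$, which implies \eqref{twosided}. If $\hat t>B$, then $V=0$ and $\Vh\le p/B^2\le1$.

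Finally, let $r_{-j}$ be the residual of \eqref{reduced} with feature $j$ removed. It is independent of $X_j$, and it equals $r$ whenever some solution has $\hat\beta_j=0$. So if $\hat t\le t_0$ and $V<p$, some $j$ has $r_{-j}\ne0$ and $|X_j^\top r_{-j}|\le\lambda\le t_0\|r_{-j}\|$. This has probability at most $pt_0\le\delta/4$. Outside that event, $\hat t\le t_0$ implies $V=p$ and $|V-\Vh|\le1$. The excluded events have total probability at most $3\delta/4$.

\section{Derived Guarantees}

\subsection{Choosing the Penalty from the Data}
Fix a grid of $J$ penalty levels, where $\pen$ may change with $\lambda$. Let $R_\lambda$ be the total number of selected features in a solution attaining $V_\lambda$. Choose, by any rule, a grid point $\hat\lambda$ with $R_{\hat\lambda}\ge1$ and $\Vh_{\hat\lambda}\le qR_{\hat\lambda}$. Apply Theorem~\ref{main}(a) at each grid point with $\delta/J$ in place of $\delta$. With probability at least $1-\delta$, any such choice satisfies
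\[
\frac{V_{\hat\lambda}}{R_{\hat\lambda}}\le q+70\sqrt{\frac{q\Lambda_J}{R_{\hat\lambda}}}+\frac{1300\,\Lambda_J}{R_{\hat\lambda}},
\qquad \Lambda_J=\log(ep)\log(4npJ/\delta).
\]
The marginal false discovery proportion is therefore at most $q+o(1)$ when the number of discoveries is large compared with $\Lambda_J$, uniformly over $\Sigma$, the signal and the loss.

\subsection{Expected Counts and Adjustment Covariates}
Take $\delta=1/(2p)$ in \eqref{upper} and use $V\le p$ and Jensen's inequality. This gives
\[
\E V\le\E\Vh+70\sqrt{\Lambda\,\E\Vh}+1300\,\Lambda+1,\qquad\Lambda=\log(ep)\log(8np^2).
\]
The independence assumption can also be relaxed. Suppose some columns $W_0$ of $W$ are unpenalized, such as an intercept or ancestry components. Let the noise features be $W_0\Gamma+X$, with $X$ as before and $\Gamma$ arbitrary. The term $W_0\Gamma\beta$ is absorbed by the unpenalized coefficients and changes neither $V$ nor $r$. So Theorem~\ref{main} still holds.

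\subsection{Prediction Error under Pure Noise}
In the setting of Section~\ref{fixed}, let $\theta_t=g-P_tg$ be the fitted vector. Since $\|\theta_t\|/t$ is the distance from $g/t$ to $K$, the derivative of $\|\theta_t\|^2/t^2$ in $t$ is $-2\ip{g}{\theta_t}/t^3$. Appendix~\ref{apptail} shows that $\ip{g}{\theta_t}$ is nonnegative with mean $\E k_t(g)$. Hence
\[
\E\|\theta_t\|^2=2t^2\int_t^\infty\frac{\E k_s(g)}{s^3}\,ds\le2t^2\int_t^\infty\frac{\mu(s)}{s^3}\,ds=p\,\E(|Z|-t)_+^2,
\]
where $Z\sim N(0,1)$ and the last equality is the orthonormal case of the first. Orthogonal designs therefore also maximize the error from fitting noise.

\section{Discussion}
We have shown that the count of chance selections computed for independent features remains an upper estimate under every Gaussian correlation structure. The expectation bound is exact for a pure noise response, and the general bound is sharp to leading order.

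Several limitations remain. With a signal present we have not proved an inequality free of remainder terms, and our constants are too large for \eqref{upper} to be used literally when only a few features are selected. The noise features must be Gaussian and scaled by their population variances, so discrete genotypes are not covered. Features correlated with penalized signal features are not noise features in our sense. Finally, both steps use convexity, and they say nothing about nonconvex penalties.

\appendix

\section{Proof of Theorem~\ref{null}(b)}\label{apptail}
Write $k=k_t(g)$, $\mu=\mu(t)$, $z=P_tg$, $\theta=g-z$ and
\[
T=\ip{g}{\theta}=\ip{z}{\theta}+\|\theta\|^2 .
\]
Because $0\in K$, we have $\ip{z}{\theta}\ge0$. On $tF+N_F$ we have $\theta=\Pi_Fg-ta_F$, where $\Pi_F$ is the orthogonal projection onto $E_F$. The Lipschitz map $g\mapsto\theta$ thus has divergence $k$ almost everywhere. Gaussian integration by parts and part (a) give $\E T=\E k\le\mu$.

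Let $R=\|\Pi_Fg\|^2$ on $tF+N_F$. Since $\ip{ta_F}{\theta}=\ip{z}{\theta}\ge0$, we have $\|\theta\|^2\le R$. So $\nabla T=\theta+\Pi_Fg$ satisfies $\|\nabla T\|^2\le4R$ almost everywhere.

Fix $0<\xi\le1/(100\kappa)$, and put $c=e^{2\xi}$, $u=(c^2-1)/2$ and $\mathcal M=\E e^{\xi k}$. The map $g\mapsto z+c\theta$ is an affine bijection of each $tF+N_F$ onto itself, with Jacobian $c^{k_F}$. Since $c-1\le u$,
\[
1=\E\big[c^k\exp\{-(c-1)\ip{z}{\theta}-u\|\theta\|^2\}\big]\ge\E\big[c^ke^{-uT}\big].
\]
By the Cauchy--Schwarz inequality, $\mathcal M^2\le\E e^{uT}$. The Maurey--Pisier inequality \citep{P86} states that $\E e^{f-\E f}\le\E\exp(\pi^2\|\nabla f\|^2/8)$ for an integrable, locally Lipschitz function $f$ of a standard Gaussian vector. Hence
\begin{equation}\label{mp}
\mathcal M^2\le e^{u\mu}\,\E e^{5u^2R}.
\end{equation}

Each $E_F$ is spanned by $k_F$ linearly independent vectors among the $v_j$, and $\E e^{\chi^2_i/4}=2^{i/2}$. Summing over all such subsets,
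\[
\E e^{R/4-\kappa k}\le\sum_{i=0}^p\binom pi2^{i/2}(ep)^{-i}\le e .
\]
Put $w_1=20u^2$ and $w_2=20u^2\kappa/\xi$, so that $5u^2R=w_1(R/4-\kappa k)+w_2\xi k$. As $\xi\le0.01$, we have $u\le2\xi(1+2.1\xi)\le2.05\xi$. So $w_1\le0.01$ and $w_2\le85\kappa\xi\le0.85$. H\"older's inequality gives $\E e^{5u^2R}\le e^{w_1}\mathcal M^{w_2}$, and \eqref{mp} becomes $(2-w_2)\log\mathcal M\le u\mu+w_1$. Therefore
\[
\log\mathcal M\le\xi\mu(1+2.1\xi)(1+85\kappa\xi)+0.01\le\xi\mu+90\kappa\mu\xi^2+0.01 .
\]
For $x\ge1$, Markov's inequality yields $\P\{k\ge\mu+90\kappa\mu\xi+1.01x/\xi\}\le e^{-x}$. Take $\xi$ to be the smaller of $1/(100\kappa)$ and $\{x/(90\kappa\mu)\}^{1/2}$. Then $90\kappa\mu\xi+1.01x/\xi\le20\sqrt{\kappa\mu x}+101\kappa x$. \qed

\section{Proof of Theorem~\ref{transfer}}\label{apptransfer}
We write $\phi_m$ for the standard Gaussian density in dimension $m$. We write $e_m(M)$ for the $m$th elementary symmetric function of the eigenvalues of $M$. For $m=0$ both equal $1$, as do empty determinants and $0^0$.

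We first study a problem with one feature. For $x\in\R^n\setminus\{0\}$, the function $\tau\mapsto-\ip{x}{\nabla L(\tau x)}$ is a decreasing bijection of $\R$, by strong convexity. Given $b>0$, let $\tau=\tau(x,b)$ be the point where it equals $b$, and define
\begin{equation}\label{defs}
r=-\nabla L(\tau x),\quad H=\nabla^2L(\tau x),\quad M=\tau\Big(H-\frac{Hxx^\top H}{x^\top Hx}\Big),\quad\Pi=I-\frac{rr^\top}{\|r\|^2}.
\end{equation}
Here $r\ne0$ because $\ip{x}{r}=b$. By the implicit function theorem, $\tau$ and $r$ are continuously differentiable in $x$. On the open set $U_b=\{x\neq0:\tau>0\}$, the matrix $M$ is positive semidefinite and $Mx=0$.

\begin{lemma}\label{shift}
For $x\sim N(0,I_n)$, all $s,\rho>0$ and all integers $m\ge0$,
\[
\E\Big[\one\{x\in U_b,\ \|r\|<\rho\}\,\frac{e_m(\Pi M\Pi)}{\|r\|^m}\Big]\le s^{-m}\exp\Big(\frac{s^2}2-\frac{sb}\rho\Big).
\]
\end{lemma}

\begin{proof}
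Let $\Psi(x)=x-s\hat r$ on $U_b$, where $\hat r=r/\|r\|$. We claim that $\Psi$ is injective. Suppose $\Psi(x_1)=\Psi(x_2)$, so that $x_1=x_2+s(\hat r_1-\hat r_2)$. Using $\ip{x_i}{r_i}=b$,
\[
\ip{r_1-r_2}{x_1}=s\|r_2\|\big(1-\ip{\hat r_1}{\hat r_2}\big)\ge0,
\]
and likewise $\ip{r_2-r_1}{x_2}\ge0$. As $\tau_1,\tau_2>0$, we get $\ip{r_1-r_2}{\tau_1x_1-\tau_2x_2}\ge0$. Strict monotonicity of $\nabla L$ forces $\tau_1x_1=\tau_2x_2$. Hence $r_1=r_2$ and $x_1=x_2$.

Next we compute the Jacobian. Differentiating the two defining equations gives $dr=-H(\tau\,dx+x\,d\tau)$ and $r^\top dx+x^\top dr=0$. Eliminating $d\tau$,
\[
-dr=(M+wr^\top)\,dx,\qquad w=\frac{Hx}{x^\top Hx}.
\]
So $D\Psi=I+s\Pi(M+wr^\top)/\|r\|$. For any matrix $C$ we have $\det(I+\Pi C)=\det(I+\Pi C\Pi)$, and $r^\top\Pi=0$. Thus
\[
\det D\Psi=\det\Big(I+\frac{s}{\|r\|}\Pi M\Pi\Big)\ge\frac{s^me_m(\Pi M\Pi)}{\|r\|^m}.
\]
Since $\|\Psi(x)\|^2=\|x\|^2-2sb/\|r\|+s^2$, a change of variables gives
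\[
1\ge\int_{U_b}\phi_n(\Psi(x))\det D\Psi\,dx=\E\big[\one\{x\in U_b\}\,e^{sb/\|r\|-s^2/2}\det D\Psi\big].
\]
Restricting to $\|r\|<\rho$ finishes the proof.
\end{proof}

Now let $1\le k\le n$, and let $A\in\R^{n\times k}$ have i.i.d.\ $N(0,1)$ entries. Almost surely $A$ has full rank, and then $\theta\mapsto-A^\top\nabla L(A\theta)$ is a diffeomorphism of $\R^k$. Denote its inverse by $a\mapsto\theta(a)$, and put $r(a)=-\nabla L(A\theta(a))$.

\begin{lemma}\label{cone}
Let $N\subset\R^k\setminus\{0\}$ be a nonempty open cone, and suppose $\ip{a}{\nu}\ge\lambda$ for every unit vector $\nu\in N$. Let $B\ge\sqrt k$, $0<t\le B$ and $\rho=\lambda/t$. Then, for $g\sim N(0,I_k)$,
\[
f(a):=\P\{\theta(a)\in N,\ \|r(a)\|<\rho,\ \|A\|<B\}\le\frac{41B^6}{t^2}\,\P\{\rho g\in a+N\}.
\]
\end{lemma}

\begin{proof}
Put $m=k-1$, and let $S$ be the set of unit vectors in $N$, with surface measure $d\nu$ (counting measure if $k=1$). We first let $a$ vary over a small open ball $O$ around the given point, on which $\ip{a}{\nu}\ge\lambda/2$ for all $\nu\in S$.

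\emph{Change of variables.} Let $\psi\ge0$ be measurable and vanish outside $O$. Substituting $a=A^\top r$ with $r=-\nabla L(A\theta)$ gives
\[
\int\psi(a)f(a)\,da=\E\int_N\psi(A^\top r)\,\one\{\|r\|<\rho,\ \|A\|<B\}\det\{A^\top\nabla^2L(A\theta)A\}\,d\theta .
\]
Write $\theta=\tau\nu$, so that $d\theta=\tau^m\,d\tau\,d\nu$. For fixed $\nu$, split $A$ into $x=A\nu$ and its restriction $Y\in\R^{n\times m}$ to $\nu^\perp$. These are independent and standard Gaussian, and $r$ and $H=\nabla^2L(\tau x)$ depend only on $\tau x$. By the Schur complement formula,
\[
\tau^m\det(A^\top HA)=(x^\top Hx)\det(Y^\top MY).
\]
Change variables from $\tau$ to $b=\ip{x}{r}$, for which $|db/d\tau|=x^\top Hx$. Given $x$ and $b$, the remaining component $Y^\top r$ of $A^\top r$ is $N(0,\|r\|^2I_m)$. Weaken $\|A\|<B$ to $\|x\|<B$. Since $\psi$ is arbitrary, for almost every $a\in O$,
\begin{equation}\label{kr}
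f(a)\le\int_S\E\Big[\one\{x\in U_b,\|x\|<B,\|r\|<\rho\}\,\frac{\phi_m(a_\perp/\|r\|)}{\|r\|^m}\,\E\{\det(Y^\top MY)\mid x,\,Y^\top r=a_\perp\}\Big]d\nu,
\end{equation}
where $b=\ip{a}{\nu}$, $a_\perp=a-b\nu$, and the notation is that of \eqref{defs}.

\emph{The conditional determinant.} Under the conditioning, $Y=ra_\perp^\top/\|r\|^2+\Pi Y_0$ with $Y_0$ standard Gaussian. Since $Mx=0$, we may replace $Y$ by
\[
Y-xa_\perp^\top/b=\Pi Y_0-\Pi x\,a_\perp^\top/b .
\]
This is a standard Gaussian matrix on $r^\perp$, plus a mean of rank at most one and norm at most $B\|a\|/b$. Consider an $m\times m$ standard Gaussian matrix plus a rank-one mean of norm $\gamma$, where $m\ge1$. Rotating the mean into one entry shows that its expected squared determinant is $m!+\gamma^2(m-1)!$. The Cauchy--Binet formula in an eigenbasis of $\Pi M\Pi$ on $r^\perp$ therefore bounds the conditional expectation in \eqref{kr} by
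\[
m!\,\big(1+B^2\|a\|^2/b^2\big)\,e_m(\Pi M\Pi).
\]
This also holds for $m=0$. On $\{\|r\|<\rho\}$ we have $\phi_m(a_\perp/\|r\|)\le\phi_m(a_\perp/\rho)$. Put $h=b/\rho$. By Lemma~\ref{shift}, the integrand in \eqref{kr} is at most
\begin{equation}\label{integrand}
\big(1+B^2\|a\|^2/b^2\big)\,\phi_m(a_\perp/\rho)\ m!\,s^{-m}e^{s^2/2-sh}\qquad\text{for every }s>0.
\end{equation}

\emph{Comparison with a Gaussian vector.} In polar coordinates around $a/\rho$,
\begin{equation}\label{polar}
\P\{\rho g\in a+N\}=\int_S\phi_m(a_\perp/\rho)\,J_m(h)\,d\nu,\qquad J_m(h)=\int_0^\infty y^m\phi(h+y)\,dy .
\end{equation}
Let $y_0\in[0,\sqrt m]$ solve $y_0(y_0+h)=m$, and choose $s=y_0+h$. Then $s^2/2-sh=m-s^2/2$ and $s^{-m}=y_0^m/m^m$. Stirling's bound $m!\,e^m/m^m\le e\sqrt k$ gives
\[
m!\,s^{-m}e^{s^2/2-sh}\le e\sqrt{2\pi k}\ y_0^m\phi(s).
\]
On the other hand, $J_m(h)\ge y_0^m\bar\Phi(s)\ge y_0^m\phi(s)/(1+s)$. So \eqref{integrand} yields, for almost every $a\in O$,
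\begin{equation}\label{final}
f(a)\le e\sqrt{2\pi k}\int_S\big(1+B^2\|a\|^2/b^2\big)(1+h+\sqrt m)\,\phi_m(a_\perp/\rho)\,J_m(h)\,d\nu .
\end{equation}
The right side is continuous on $O$. For each $A$ of full rank, the conditions defining $f$ hold on an open set of $a$, so $f$ is lower semicontinuous by Fatou's lemma. Hence \eqref{final} holds at the given point.

If $\|a\|>B\rho$, then $f(a)=0$, because $a=A^\top r(a)$. Otherwise $h\le B$ and $\|a\|/b\le B/t$. Then $1+B^2\|a\|^2/b^2\le2B^4/t^2$ and $\sqrt k\,(1+h+\sqrt m)\le3B^2$. Since $6e\sqrt{2\pi}\le41$, the lemma follows from \eqref{polar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Let $\rho=\lambda/t$, $k=k_F$ and $a=\lambda a_F$. Split $G$ into its independent restrictions $A$ to $E_F$ and $A'$ to $E_F^\perp$, and split $g=(g_1,g_2)$ in the same way. Conditions \eqref{kkt} become
\[
\hat\theta\in N_F,\qquad r=-\nabla L(A\hat\theta),\qquad A^\top r=a,\qquad A'^\top r\in\lambda F-a .
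\]
Since $K$ contains the unit ball, every unit vector $\nu\in N_F$ satisfies $\ip{a}{\nu}=\max_{z\in\lambda K}\ip{z}{\nu}\ge\lambda$. If $k>n$, the nonzero vector $a$ almost surely lies outside the range of $A^\top$, so the event has probability zero.

Let $k\le n$. The equations for $\hat\theta$ and $r$ determine them from $A$ alone. Given $A$, the vector $A'^\top r$ is $N(0,\|r\|^2I_{d-k})$. When $\rho/(1+1/d)\le\|r\|<\rho$, its density is at most $(1+1/d)^d\le e$ times that of $\rho g_2$. For $k\ge1$, Lemma~\ref{cone} then gives
\[
\P\{\mathcal A_F(t)\}\le\frac{41B^6}{t^2}\,\P\{\rho g_1\in a+N_F\}\cdot e\,\P\{\rho g_2\in\lambda F-a\}\le\frac{112B^6}{t^2}\,\P\{g\in tF+N_F\}.
\]
For $k=0$ only the factor $e$ appears, and $e\le112B^6/t^2$.
\end{proof}

\section{Removing the smoothness assumption}\label{appsmooth}
Let $L$ be convex, differentiable and bounded below. It is then continuously differentiable. For $i\ge1$, let $L_i$ be the convolution of $L$ with a smooth probability density supported in the ball of radius $1/i$, plus $\|\eta\|^2/i$. Each $L_i$ is smooth, strongly convex and at least $\inf L$. Also $L_i\to L$ and $\nabla L_i\to\nabla L$ uniformly on compact sets.

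Let $\hat\beta_i$ be a sparsest solution of \eqref{reduced} for $L_i$, with associated $r_i$, $V_i$ and $\Vh_i$. The bound $\lambda\|\hat\beta_i\|_1\le L_i(0)-\inf L$ shows that the sequence is bounded. Each of its limit points solves \eqref{reduced} for $L$. Since the residual is unique, $r_i\to r$ and $\Vh_i\to\Vh$. The number of nonzero entries is lower semicontinuous, so $V\le\liminf_iV_i$.

Inequality \eqref{upper} holds for each $L_i$ with probability at least $1-\delta$. With at least that probability it holds for infinitely many $i$. Passing to the limit along those indices proves Theorem~\ref{main}(a).

For part (b), the convergence $r_i\to r$ and the optimality conditions give $\limsup_iV_i\le\#\{j:|X_j^\top r|=\lambda\}$. If $|X_j^\top r|=\lambda$ and some solution has $\hat\beta_j=0$, then $|X_j^\top r_{-j}|=\lambda$. When $\Sigma=I$ this has probability zero, because $X_j$ is independent of $r_{-j}$. So $V_i\to V$ almost surely, and \eqref{twosided} passes to the limit in the same way. \qed

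\end{document}
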